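\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Cohen-Macaulayness of large powers]{Cohen-Macaulayness of large powers\\ of ideals in singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cowsik and Nori, a generically complete intersection ideal is a complete intersection if all its powers are Cohen-Macaulay. We show that in any Cohen-Macaulay local ring a single power suffices, as soon as its exponent exceeds a bound which does not depend on the ideal. For rings containing a field, the bound is an explicit function of the height of the ideal and the multiplicity of the ring. It is a cubic polynomial in these two numbers if the ring and its quotient are Gorenstein.
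\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a Cohen-Macaulay local ring of multiplicity $s$, and let $I$ be an ideal of height $c \ge 1$ in $R$. We assume that $I$ is generically a complete intersection, which means that $I_\pp$ is generated by a regular sequence for every minimal prime $\pp$ of $I$. This holds, for instance, if $I$ is radical and none of its components lies in the singular locus of $R$.
\smallskip

A classical theorem of Cowsik and Nori \cite{CN} says that $I$ is a complete intersection if and only if $R/I^m$ is Cohen-Macaulay for all $m \ge 1$ (see also \cite{AV}, \cite{Wa}). Since the depth of $R/I^m$ is eventually constant \cite{Br}, it is enough to test one large exponent. However, the meaning of ``large'' depends here on $I$. Our aim is to find an exponent which works for all ideals at once.
\smallskip

For squarefree monomial ideals in a polynomial ring, every exponent $m \ge 3$ works. This was proved by Minh and Trung \cite{MT} in dimension two and by Terai and Trung \cite{TT} in general. Much less is known for other ideals. Huneke asked whether a one-dimensional prime $P$ of a regular local ring is a complete intersection if its ordinary and symbolic powers agree up to the exponent $\height P$ \cite[Question 1.1]{HKV}. He proved this for $\dim R = 3$, and for $\dim R = 4$ if $R/P$ is Gorenstein \cite{Hu1}. Huneke and Ulrich \cite{HU2} treated ideals in the linkage class of a complete intersection. Hosry, Kim and Validashti \cite{HKV} settled the question for certain monomial curves and for primes of small multiplicity.
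\smallskip

We shall see that every Cohen-Macaulay local ring $R$ admits a number $m_0$, independent of $I$, such that $I$ is a complete intersection whenever $R/I^m$ is Cohen-Macaulay for one $m > m_0$. We make no assumption on the singularities of $R$ or on the depth of $R/I$. If $R$ is regular or contains a field, one may take
$$m_0 = c\,(c+s-2)(c+s)\,s^2\,c!\,.$$
Thus, among the invariants of such a ring, only the multiplicity matters. It cannot be omitted, even for primes of height one in a normal surface singularity.
\smallskip

The factorial disappears if $R$ is moreover Gorenstein and $R/I$ is Cohen-Macaulay of bounded type. In particular, if $R$ and $R/I$ are both Gorenstein, one may take
$$m_0 = 2c\,(c+s-1)(c+s-2).$$
For a one-dimensional Gorenstein prime $P$ of height $c$ in a regular local ring, a single equality $P^{(m)} = P^m$ with $m > 2c^2(c-1)$ therefore forces $P$ to be a complete intersection. We do not reach the exponent $c$ proposed by Huneke, and that question remains open.
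\smallskip

As in \cite{HKV}, we compare colengths of powers after cutting down to dimension zero. The key result is the inequality
$$\ell(R/J^m) \ge \binom{m+c-1}{c}\ell(R/J) \qquad (m > m_0)$$
for all ideals $J$ of finite colength in a $c$-dimensional Cohen-Macaulay local ring, with equality only for parameter ideals. Its proof has two ingredients. The first is a Brian\c con-Skoda theorem for ordinary powers whose exponent depends only on $c$ and $s$. The second is a deformation of $J$ which preserves the number of generators and reduces the problem to the case where Lech's inequality \cite{Le} separates the multiplicity of $J$ from its colength. In a Gorenstein ring this deformation is a double link. The use of links to deform an ideal is due to Huneke and Ulrich \cite{HU1}, \cite{HU2} (see also \cite{MX}).
\smallskip

As applications, we obtain a lower bound for the length of $P^{(m)}/P^m$ for one-dimensional primes, and we show that on a Cohen-Macaulay affine variety one fixed power detects the complete intersection locus of every generically complete intersection ideal of positive height.

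\section{A Brian\c con-Skoda theorem for ordinary powers}

In the first three sections, $(R,\mm)$ is a Cohen-Macaulay local ring of dimension $c \ge 1$ and multiplicity $s$ whose residue field $k$ is infinite. We write $\ell$ for length, $\mu$ for the minimal number of generators, $e$ for multiplicity, and $\overline{\fa}$ for the integral closure of an ideal $\fa$. For these notions we refer to \cite{SH}. Put
$$\beta_m := \binom{m+c-1}{c}.$$
If $Q$ is a parameter ideal, then $\ell(R/Q) = e(Q)$ and $\ell(R/Q^m) = \beta_m e(Q)$. Every minimal reduction $Q$ of an $\mm$-primary ideal $J$ is a parameter ideal with $e(Q) = e(J)$.
\smallskip

The Brian\c con-Skoda theorem of Lipman and Sathaye \cite{LS} states that
\begin{equation}\label{BS}
\overline{\qq^{\,n+c-1}} \subseteq \qq^n \qquad (n \ge 1)
\end{equation}
for an ideal $\qq$ generated by $c$ elements in a regular ring. In a singular ring, the shift $c-1$ cannot be replaced by a function of $c$ and $s$. For instance, in $k[[x,y]]/(y^2-x^{2n+1})$ the element $y$ is integral over $(x)^n$ but does not belong to $(x)$. It turns out that ordinary powers behave better than their integral closures.

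\begin{Theorem}\label{containment}
Assume that $R$ is regular or contains a field. Let $J$ be an $\mm$-primary ideal and $Q$ a minimal reduction of $J$. Then $J^{n+c+s-2} \subseteq Q^n$ for all $n \ge 1$.
\end{Theorem}

The proof uses norms to transfer the problem to a Noether normalization. The passage to powers of parameters follows Lipman and Teissier \cite{LT}, and the argument over a valuation ring is the classical bound for reduction numbers in dimension one (cf.\ \cite{Li}).

\begin{proof}
The regular case follows from (\ref{BS}). Assume that $R$ contains a field. We may suppose that $R$ is complete and $k \subset R$. Let $x_1,\dots,x_c$ generate a reduction of $\mm$. Then $R$ is a free module of rank $s$ over $A = k[[x_1,\dots,x_c]]$. Let $F$ be the fraction field of $A$ and $R_F = R \otimes_A F$.

For $a \in R_F$ let $\chi_a$ be the characteristic polynomial and $N(a)$ the determinant of the multiplication by $a$. By the Cayley-Hamilton theorem, $N(a) = aa^\#$, where $a^\#$ is a polynomial in $a$ whose coefficients are, up to sign, coefficients of $\chi_a$. In particular, $a^\# \in R$ if $a \in R$.

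We first choose suitable generators of $Q$. Let $W$ be the $k$-vector space spanned by a minimal generating set of $Q$, and let $\fa$ be the ideal of $A$ generated by the norms of the elements of $W$. This is a proper ideal because $\fa \subseteq Q$. If $\pp$ is a non-maximal prime of $A$, some element of $W$ avoids the finitely many primes of $R$ lying over $\pp$, and its norm is not in $\pp$. So $\fa$ has finite colength, and its fiber cone has dimension $c$. The norm induces a polynomial map from $W$ to the degree one part of the fiber cone, and the image spans that part. Hence the norm of a general element of $W$ avoids any given finite set of relevant homogeneous primes of the fiber cone. Choosing general elements one after another, we find a basis $f_1,\dots,f_c$ of $W$ such that
$$\qq := \big(N(f_1),\dots,N(f_c)\big)A$$
is a reduction of $\fa$. In particular, the norms $N(f_i)$ form a system of parameters of $A$ and of $R$.

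Put $d = n+c-1$. Since $f_1,\dots,f_c$ is a regular sequence, $Q^n$ is the intersection of the ideals $(f_1^{d_1},\dots,f_c^{d_c})$ with $d_i \ge 1$ and $d_1+\cdots+d_c = d$ (see e.g.\ \cite{HRS}). Fix such exponents and an element $z \in J^{d+s-1}$. We have to show that $z \in (f_1^{d_1},\dots,f_c^{d_c})$. Consider
$$y := z\,(f_1^\#)^{d_1}\cdots(f_c^\#)^{d_c} \in R.$$
We claim that the coordinates of $y$ in an $A$-basis of $R$ belong to $\overline{\qq^d}$. By the valuative criterion, it suffices to prove that $y \in \qq^dR_V$ for every discrete valuation ring $V$ with $A \subseteq V \subset F$, where $R_V = R \otimes_A V$.

Choose $f \in \{f_1,\dots,f_c\}$ with $N(f)V = \qq V = \fa V$. All $f_i$ are units of $R_F$, so we may put $\theta_i = f_i/f$. For every $t \in k$ we have
$$\chi_{\theta_i}(t) = N(tf-f_i)/N(f) \in V.$$
By interpolation, the coefficients of $\chi_{\theta_i}$ lie in $V$. Thus $\theta_i$ is integral over $V$ and $\theta_i^\# \in V[\theta_i]$. As $J$ is integral over $Q$, the subring $B := R_V[J/f]$ of $R_F$ is finite over $V$. It is therefore free of rank $s$.

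Put $L_0 = V$ and $L_j = f^{-j}J^jR_V$ for $j \ge 1$. These modules form an ascending chain with union $B$, and $L_{j+1} = L_jL_1$. Their images in the $s$-dimensional algebra $B/\mm_VB$ increase strictly until they fill this algebra. By Nakayama's lemma, $B = L_{s-1}$. Hence $f^{s-1}B \subseteq R_V$. Since $f_i^\# = N(f)f^{-1}\theta_i^\#$ and $z/f^{d+s-1} \in B$, we get
$$y = N(f)^d\,f^{s-1}\,\frac{z}{f^{d+s-1}}\prod_{i=1}^c(\theta_i^\#)^{d_i} \in N(f)^dR_V,$$
which proves the claim.

By (\ref{BS}) we have $\overline{\qq^d} \subseteq \qq^n \subseteq \big(N(f_1)^{d_1},\dots,N(f_c)^{d_c}\big)$. Therefore,
$$z\,(f_1^\#)^{d_1}\cdots(f_c^\#)^{d_c} \in \big((f_1f_1^\#)^{d_1},\dots,(f_cf_c^\#)^{d_c}\big)R.$$
The element $f_1^\#$ is a non-zerodivisor modulo the last $c-1$ generators of this parameter ideal. So we may cancel $(f_1^\#)^{d_1}$ on the left side and in the first generator, and the right side remains a parameter ideal. After $c$ such steps we obtain $z \in (f_1^{d_1},\dots,f_c^{d_c})$.
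\end{proof}

For an arbitrary ring we have a non-explicit substitute, which rests on two results of Huneke \cite[Theorems 4.12 and 4.13]{Hu2}. Over a complete local ring, for finitely generated modules $M' \subseteq M$ there is a number $h_1$ with $\fa^mM \cap M' \subseteq \fa^{m-h_1}M'$ for all ideals $\fa$ and all $m \ge h_1$. If the ring is moreover reduced, there is a number $h_2$ with $\overline{\fa^m} \subseteq \fa^{m-h_2}$ for all ideals $\fa$ and all $m \ge h_2$.

\begin{Corollary}\label{lower}
There is an integer $h \ge 0$, depending only on $R$, such that
$$\ell(R/J^m) \ge \Big(1-\frac{ch}{m}\Big)\beta_m\,e(J)$$
for all $\mm$-primary ideals $J$ and all $m \ge 1$. If $R$ is regular or contains a field, one may take $h = c+s-2$.
\end{Corollary}

\begin{proof}
The inequality is trivial for $m \le h$. For $m > h$ we have
$$\frac{\beta_{m-h}}{\beta_m} = \prod_{i=0}^{c-1}\Big(1-\frac{h}{m+i}\Big) \ge 1-\frac{ch}{m}.$$
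So it suffices to prove that $\ell(R/J^m) \ge \beta_{m-h}e(J)$. If $R$ is regular or contains a field, this follows from Theorem \ref{containment}.

In general, we may assume that $R$ is complete. Choose ideals $0 = M_0 \subset M_1 \subset \cdots \subset M_q = R$ such that each $M_i/M_{i-1}$ is isomorphic to a quotient domain $D_i$ of $R$. Let $h_1$ work for all pairs $M_i \subseteq R$, let $h_2$ work for all $D_i$, and put $h = h_1+h_2$. Let $Q$ be a minimal reduction of $J$. Then $J^m \cap M_i \subseteq J^{m-h_1}M_i$ and $J^{m-h_1}D_i \subseteq Q^{m-h}D_i$. Hence
$$\ell(R/J^m) = \sum_i \ell\big(M_i/(M_{i-1}+(J^m \cap M_i))\big) \ge \sum_i \ell(D_i/Q^{m-h}D_i).$$

Let $D$ be one of the $D_i$ of dimension $c$, and let $G$ be its associated graded ring with respect to $Q$. The quotients $\mm^jG/\mm^{j+1}G$ are graded modules over a polynomial ring in $c$ variables over $k$. They are generated in degree zero, and their ranks add up to $e(QD)$. Each of them contains a free submodule of the same rank generated in degree zero. Therefore, $\ell(D/Q^nD) \ge \beta_ne(QD)$ for all $n \ge 1$. Since the numbers $e(QD)$ add up to $e(Q) = e(J)$, the assertion follows.
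\end{proof}

\section{Deformation of zero-dimensional ideals}

For an $\mm$-primary ideal $J$ we set
$$\delta_m(J) := \ell(R/J^m)-\beta_m\ell(R/J).$$
This number is zero for parameter ideals. Consequently, for every parameter ideal $Q \subseteq J$,
\begin{equation}\label{delta}
\delta_m(J) = \beta_m\ell(J/Q)-\ell(J^m/Q^m).
\end{equation}

We want to show that $\delta_m(J)$ is positive for all other ideals $J$ once $m$ exceeds a fixed bound. This would follow from Corollary \ref{lower} if the ratio $e(J)/\ell(R/J)$ stayed away from $1$. But this is not the case, even in a regular ring.

\begin{Example}\label{plane}
Let $R = k[[x,y]]$, $J = (x^a,x^{a-1}y,y^b)$ and $Q = (x^a,y^b)$ with $a,b \ge 2$. For $m \le \min\{a,b\}$, the monomials of $J^m$ outside $Q^m$ are the $x^{aj-q}y^{b(m-j)+p}$ with $1 \le q \le j \le m$ and $q \le p < b$. Their number is $b\binom{m+1}{2}-\binom{m+2}{3}$. Hence
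$$\ell(R/J) = ab-b+1, \qquad \delta_m(J) = \binom{m+1}{3}.$$
For $a = b$ we have $e(J) = a^2$, so that $e(J)/\ell(R/J)$ tends to $1$ as $a$ grows.
\end{Example}

We shall overcome this difficulty by deforming $J$. Let $Q = (\fb,f)$ be a parameter ideal contained in $J$, where $\fb = (b_1,\dots,b_{c-1})$. Put $K = Q:J$ and fix an element $g \in \mm K$. In the following, $\equiv$ denotes congruence modulo $\fb$. Notice that $f$ is a non-zerodivisor modulo $\fb$.

Write $J = (\fb,a_1,\dots,a_p)$ with $a_1 = f$, and write $g = \sum_jx_jg_j$ with $x_j \in \mm$ and $g_j \in K$. Choose $r_{ij} \in R$ with $g_ja_i \equiv r_{ij}f$, taking $r_{1j} = g_j$, and put $a_i' = \sum_jx_jr_{ij}$. Then
$$a_1' = g, \qquad a_i' \in \mm, \qquad fa_i' \equiv ga_i.$$
For $u \in R$ we define
$$Q_u := (\fb,\,f+ug) \subseteq J_u := (\fb,\,a_1+ua_1',\dots,a_p+ua_p') \subseteq \mm.$$

\begin{Lemma}\label{invariants}
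Assume that $Q_u$ is a parameter ideal. Then $J_u/Q_u \cong J/Q$ and $\mu(J_u) = \mu(J)$. If $R$ is Gorenstein, then $R/J_u$ and $R/J$ have the same type.
\end{Lemma}

\begin{proof}
Both $f$ and $f+ug$ are non-zerodivisors modulo $\fb$, and
\begin{equation}\label{ratio}
f(a_i+ua_i') \equiv (f+ug)a_i.
\end{equation}
So the multiplication by $(f+ug)/f$ in the total quotient ring of $R/\fb$ is an isomorphism $J/\fb \to J_u/\fb$. It maps $Q/\fb$ onto $Q_u/\fb$, whence $J_u/Q_u \cong J/Q$.

To compare the numbers of generators, we show that the given generating sets of $J$ and $J_u$ have the same relations modulo $\mm$. Let $y_1,\dots,y_p \in R$. By (\ref{ratio}), the sum $\sum y_ia_i$ lies in $\fb$ if and only if $\sum y_i(a_i+ua_i')$ does. Suppose that this is the case. Then $f\sum_iy_ir_{ij} \equiv g_j\sum_iy_ia_i \equiv 0$, so that $\sum_iy_ir_{ij} \in \fb$ for all $j$. Hence $\sum y_ia_i' \in \mm\fb$, and the two sums differ by an element of $\mm\fb$. Any expression of one of them in terms of $b_1,\dots,b_{c-1}$ thus yields an expression of the other with the same coefficients modulo $\mm$. It follows that $\mu(J_u) = \mu(J)$.

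Finally, let $R$ be Gorenstein. Then $K/Q$ is the canonical module of $R/J$. Since $J_u/Q_u \cong J/Q$, we have $Q_u:J_u = K$, so $K/Q_u$ is the canonical module of $R/J_u$. These two modules have the same number of generators because $Q_u+\mm K = Q+\mm K$.
\end{proof}

We say that a property holds for \emph{general} $u$ if it holds for all $u \in R$ outside finitely many residue classes modulo $\mm$.

\begin{Lemma}\label{semicontinuity}
Let $m \ge 1$. For general $u$, if $Q_u$ is a parameter ideal, then $\delta_m(J_u) \le \delta_m(J)$.
\end{Lemma}

\begin{proof}
By (\ref{delta}) and Lemma \ref{invariants}, we have to show that $\ell(J^m/Q^m) \le \ell(J_u^m/Q_u^m)$. In the polynomial ring $S = R[t]$ consider the ideals
$$\mathcal Q = (\fb,\,f+tg) \subseteq \mathcal J = (\fb,\,a_1+ta_1',\dots,a_p+ta_p').$$
Let $y \in K$ and write $ya_i \equiv rf$. Then $fya_i' \equiv gya_i \equiv frg$. Hence $ya_i' \equiv rg$ and $y(a_i+ta_i') \equiv r(f+tg)$. This shows that $K\mathcal J \subseteq \mathcal Q$.

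The module $M := \mathcal J^m/\mathcal Q^m$ is therefore annihilated by $K^m$, hence by a power of $\mm$. Let $\rho$ be the sum of the ranks of the finitely generated $k[t]$-modules $\mm^iM/\mm^{i+1}M$. By the additivity of Euler characteristics,
$$\ell\big(M/(t-u)M\big)-\ell\big(0:_M(t-u)\big) = \rho \qquad \text{for all } u \in R.$$

Take first $u = 0$. The elements $b_1,\dots,b_{c-1},f+tg,t$ form a system of parameters of the Cohen-Macaulay ring $S_{(\mm,t)}$. So $t$ is a non-zerodivisor on $(S/\mathcal Q^m)_{(\mm,t)}$. Since $0:_Mt$ is a submodule of $S/\mathcal Q^m$ supported at $(\mm,t)$, it must be zero. As $M/tM$ maps onto $J^m/Q^m$, we get $\ell(J^m/Q^m) \le \rho$.

On the other hand, a prime of $S$ contains $t-u$ for at most one residue class of $u$. Hence $t-u$ is a non-zerodivisor on $S/\mathcal J^m$ for general $u$. Then the sequence
$$0 \to M/(t-u)M \to R/Q_u^m \to R/J_u^m \to 0$$
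is exact, and $\ell(J_u^m/Q_u^m) \ge \rho$.
\end{proof}

For instance, take $a = b \ge 3$ in Example \ref{plane}, with $\fb = (y^a)$ and $f = x^a$. Then $K = (x,y^{a-1})$. The choice $g = x^2$ gives $J_u = (x^2,xy,y^a)$ for every unit $u$. So the colength drops from $a^2-a+1$ to $a+1$. In general, we can continue to lower the colength as long as $\mm K$ is not integral over $Q$.

\begin{Proposition}\label{descent}
Let $J$ be an $\mm$-primary ideal and $m \ge 1$. There are an $\mm$-primary ideal $J'$ and a minimal reduction $Q$ of $J'$ with the following properties:\par
{\rm (i)} $\mu(J') = \mu(J)$, and $R/J'$ has the same type as $R/J$ if $R$ is Gorenstein,\par
{\rm (ii)} $\delta_m(J') \le \delta_m(J)$,\par
{\rm (iii)} $\mm(Q:J') \subseteq \overline Q$.
\end{Proposition}

\begin{proof}
Among the $\mm$-primary ideals satisfying (i) and (ii), let $J'$ be one of least colength. Let $Q = (f_1,\dots,f_c)$ be a minimal reduction of $J'$. Suppose that some $g \in \mm(Q:J')$ is not integral over $Q$, and put $L = (Q,g)$. By a theorem of Rees \cite{Re}, $e(L) < e(Q)$.

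Since $k$ is infinite, $L$ has a reduction generated by $c$ elements
$$w_i = \sum_{j=1}^c\alpha_{ij}f_j+\alpha_ig,$$
where $\det(\alpha_{ij})$ and $\alpha_c$ are units. Put $b_i = w_i-\alpha_i\alpha_c^{-1}w_c$ for $i < c$, $\fb = (b_1,\dots,b_{c-1})$ and $f = w_c-\alpha_cg$. Then $Q = (\fb,f)$, and $(\fb,f+\alpha_cg)$ is a reduction of $L$.

The quotient of the fiber cone of $L$ by the classes of $b_1,\dots,b_{c-1}$ has dimension one. None of its minimal primes contains the class of $f+\alpha_cg$. Hence each of them contains the class of $f+ug$ for at most one residue class of $u$. Thus $Q_u = (\fb,f+ug)$ is a minimal reduction of $L$ for general $u$.

Now apply the above construction to $J'$. By Lemmas \ref{invariants} and \ref{semicontinuity}, the ideal $J'_u$ satisfies (i) and (ii) for general $u$, and
$$\ell(R/J'_u) = e(L)-\ell(J'/Q) < e(Q)-\ell(J'/Q) = \ell(R/J').$$
This contradicts the choice of $J'$.
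\end{proof}

\section{Colengths of powers}

Condition (iii) of Proposition \ref{descent} provides the missing gap between multiplicity and colength. To see this we use Lech's inequality \cite{Le}, which states that
$$e(\fa) \le c!\,s\,\ell(R/\fa)$$
for every $\mm$-primary ideal $\fa$.

\begin{Lemma}\label{gap}
Let $Q$ be a parameter ideal which is properly contained in an $\mm$-primary ideal $J$. Put $K = Q:J$ and assume that $\mm K \subseteq \overline Q$. Then\par
{\rm (i)} $e(Q) \le c!\,s^2(c+s)\,\ell(J/Q)$.\par
{\rm (ii)} Suppose that $R$ is regular, or Gorenstein and containing a field. If $R/J$ has type $r$, then
$$e(Q) \le \binom{2c+2s+r-3}{r}\ell(J/Q).$$
\end{Lemma}

\begin{proof}
(i) The quotient of $R$ by a minimal reduction of $\mm$ has length $s$. Hence $\mu(\mm) \le c+s-1$, and the type of $R$ is at most $s$. Since $K$ is a proper ideal,
$$\mu(K) = \ell\big(\Tor_1^R(R/K,k)\big) \le \mu(\mm)\,\ell(R/K).$$
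So $\ell(R/\mm K) \le (c+s)\ell(R/K)$, and Lech's inequality gives
$$e(Q) = e(\overline Q) \le e(\mm K) \le c!\,s\,(c+s)\,\ell(R/K).$$

It remains to show that $\ell(R/K) \le s\,\ell(J/Q)$. Let $E$ be the injective hull of $k$. The socle of $R/Q$ has dimension at most $s$, so there is an embedding $(\varphi_1,\dots,\varphi_s)\colon J/Q \to E^s$. An element of $R$ annihilates all $\varphi_i$ if and only if it annihilates $J/Q$. Hence $R/K$ embeds in $\Hom_R(J/Q,E)^s$, which has length $s\,\ell(J/Q)$.

(ii) The ideal $Q$ is a minimal reduction of $Q+\mm K$, and $K^2 \subseteq \mm K$. By Theorem \ref{containment}, $K^n \subseteq Q$ for $n = 2(c+s-1)$. Since $R/Q$ is Gorenstein, $\ell(R/K) = \ell(J/Q)$ and $K/Q$ is generated by $r$ elements. Therefore, $(K^j+Q)/(K^{j+1}+Q)$ is an $R/K$-module with at most $\binom{j+r-1}{r-1}$ generators, and
$$\ell(R/Q) \le \sum_{j=0}^{n-1}\binom{j+r-1}{r-1}\ell(J/Q) = \binom{n+r-1}{r}\ell(J/Q). \qedhere$$
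\end{proof}

We can now prove the inequality announced in the introduction, in a quantitative form.

\begin{Theorem}\label{colength}
Let $h$ be as in Corollary \ref{lower} and put $m_0 = ch\cdot c!\,s^2(c+s)$. Then
$$\delta_m(J) \ge \Big(1-\frac{m_0}{m}\Big)\beta_m\big(\mu(J)-c\big)$$
for all $\mm$-primary ideals $J$ and all $m > m_0$. In particular, $\delta_m(J) \ge 0$, with equality if and only if $J$ is a parameter ideal.

If $R$ is regular, or Gorenstein and containing a field, and if $R/J$ has type $r$, the same holds with
$$m_0 = c\,(c+s-2)\binom{2c+2s+r-3}{r}.$$
\end{Theorem}

\begin{proof}
If $\mu(J) = c$, both sides are zero. Let $\mu(J) > c$. By Proposition \ref{descent} we may assume that $J$ has a minimal reduction $Q$ with $\mm(Q:J) \subseteq \overline Q$. Put $\lambda = \ell(J/Q)$. Then $\lambda \ge \mu(J)-c > 0$ and $\ell(R/J) = e(Q)-\lambda$.

In both cases $m_0 = ch\gamma$, where $\gamma$ is the corresponding constant of Lemma \ref{gap}, so that $e(Q) \le \gamma\lambda$. By Corollary \ref{lower},
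\begin{align*}
\delta_m(J) &\ge \Big(1-\frac{ch}{m}\Big)\beta_me(Q)-\beta_m\big(e(Q)-\lambda\big)\\
&= \beta_m\Big(\lambda-\frac{ch}{m}\,e(Q)\Big) \ge \Big(1-\frac{m_0}{m}\Big)\beta_m\lambda. \qedhere
\end{align*}
\end{proof}

The bound in Theorem \ref{colength} has to grow with the dimension, even for Gorenstein ideals in regular rings.

\begin{Example}
By Iarrobino and Emsalem \cite{IE}, the ring $R_1 = \mathbb C[[x_1,\dots,x_6]]$ has a Gorenstein ideal $J_1$ of colength $14$ such that $\Hom(J_1,R_1/J_1)$ has length $76$. By duality, $\ell(J_1/J_1^2) = 76$, so that $\delta_2(J_1) = -8$. For the ideal $J = (J_1,z_1,\dots,z_n)$ of $R_1[[z_1,\dots,z_n]]$ we have
$$\delta_m(J) = \sum_{j=2}^m\binom{m-j+n-1}{m-j}\delta_j(J_1).$$
For fixed $m \ge 2$ this is a polynomial in $n$ with negative leading coefficient. Hence $\delta_m(J) < 0$ for large $n$.
\end{Example}

\section{Cohen-Macaulayness of ordinary powers}

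From now on, $(R,\mm)$ is a Cohen-Macaulay local ring of dimension $n \ge 1$ and multiplicity $s$ with arbitrary residue field. To apply Theorem \ref{colength} we need hyperplane sections which do not depend on the ideal under consideration.
\smallskip

Let $y_1,\dots,y_\nu$ generate $\mm$, and let $Z = (z_{ij})$ be an $n \times \nu$ matrix of indeterminates. Put
$$R' := R[Z]_{\mm R[Z]}, \qquad x_i := \sum_{j=1}^\nu z_{ij}y_j, \qquad R_c := R'/(x_1,\dots,x_{n-c})$$
for $1 \le c \le n$. In a standard graded algebra of dimension $d$ over a field, $d$ generic linear forms are a system of parameters. Therefore, for every ideal $I$ of height $c$ in $R$, the elements $x_1,\dots,x_{n-c}$ form a system of parameters of $R'/IR'$. For the same reason, $x_1,\dots,x_n$ generate a reduction of $\mm R'$.

It follows that $R_c$ is a Cohen-Macaulay local ring of dimension $c$ and multiplicity $s$ with infinite residue field. It is regular, or Gorenstein, or contains a field, if $R$ has the respective property.

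\begin{Theorem}\label{main}
There is a number $m_0$, depending only on $R$, such that the following conditions are equivalent for every generically complete intersection ideal $I$ of positive height:\par
{\rm (i)} $I$ is a complete intersection.\par
{\rm (ii)} $R/I^m$ is Cohen-Macaulay for all $m \ge 1$.\par
{\rm (iii)} $R/I^m$ is Cohen-Macaulay for some $m > m_0$.\par
\noindent If $R$ is regular or contains a field, then for the ideals of height $c$ one may take
$$m_0 = c\,(c+s-2)(c+s)\,s^2\,c!\,.$$
\end{Theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs a proof. For the ideals of height $c$ let $m_0$ be the number which Theorem \ref{colength} assigns to the ring $R_c$. It has the stated value if $R$ is regular or contains a field. The maximum over $c = 1,\dots,n$ is a bound for all ideals.

Let $I$ have height $c$. There is nothing to prove if $c = n$, so let $c < n$. The extension $R \to R'$ is flat and its closed fiber is a field. Hence $I' := IR'$ is generically a complete intersection, $\mu(I') = \mu(I)$, and $R'/I'^m$ is Cohen-Macaulay if and only if $R/I^m$ is.

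Put $\x = x_1,\dots,x_{n-c}$ and $J = IR_c$. For every minimal prime $\pp$ of $I'$ of height $c$ we have $\ell(R'_\pp/I'^m_\pp) = \beta_m\ell(R'_\pp/I'_\pp)$. By the associativity formula, $e(\x;R'/I'^m) = \beta_me(\x;R'/I')$. Thus,
\begin{equation}\label{defect}
\ell(R_c/J^m)-e(\x;R'/I'^m) = \delta_m(J)+\beta_m\big(\ell(R_c/J)-e(\x;R'/I')\big).
\end{equation}

Assume that $R/I^m$ is Cohen-Macaulay with $m > m_0$. Then the left side of (\ref{defect}) is zero. The second summand on the right is always non-negative, and the first one is non-negative by Theorem \ref{colength}. So both vanish. The vanishing of $\delta_m(J)$ gives $\mu(J) = c$. The vanishing of the second summand means that $R'/I'$ is Cohen-Macaulay, so that $\x$ is a regular sequence on $R'/I'$. Hence $I' \cap (\x) = (\x)I'$, and we conclude that $\mu(I) = \mu(J) = c$.
\end{proof}

If the type of $R/I$ is bounded, we obtain a bound which is polynomial in both the height and the multiplicity.

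\begin{Theorem}\label{Gorenstein}
Assume that $R$ is regular, or Gorenstein and containing a field. Let $I$ be a generically complete intersection ideal of height $c \ge 1$ such that $R/I$ is Cohen-Macaulay of type $r$. If $R/I^m$ is Cohen-Macaulay for some
$$m > c\,(c+s-2)\binom{2c+2s+r-3}{r},$$
then $I$ is a complete intersection. In particular, if $R/I$ is Gorenstein, the condition $m > 2c(c+s-1)(c+s-2)$ suffices.
\end{Theorem}

\begin{proof}
In the notation of the previous proof, $\x$ is a regular sequence on $R'/I'$. So $R_c/J$ has type $r$, and we can repeat that proof using the second part of Theorem \ref{colength}.
\end{proof}

For a one-dimensional prime $P$, the ring $R/P^m$ is Cohen-Macaulay if and only if $P^m$ equals the symbolic power $P^{(m)}$. In this case we can also estimate how far these two powers are apart.

\begin{Corollary}
Let $P$ be a prime of height $c \ge 1$ such that $\dim R/P = 1$ and $R_P$ is regular. Let $m_0$ be the bound constructed in Theorem \ref{main}, or the bound of Theorem \ref{Gorenstein} if that theorem applies. Then
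$$\ell(P^{(m)}/P^m) \ge \Big(1-\frac{m_0}{m}\Big)\binom{m+c-1}{c}\big(\mu(P)-c\big)$$
for all $m > m_0$. In particular, if $R$ is regular and $R/P$ is Gorenstein but not a complete intersection, then $P^{(m)} \neq P^m$ for all $m > 2c^2(c-1)$.
\end{Corollary}

\begin{proof}
Apply (\ref{defect}) to $I = P$. The left side is the length of the kernel of the multiplication by $x_1$ on $R'/P^mR'$, which is at most $\ell(H^0_\mm(R/P^m)) = \ell(P^{(m)}/P^m)$. Since $R/P$ is Cohen-Macaulay, the right side equals $\delta_m(J)$, and $\mu(J) = \mu(P)$. Now use Theorem \ref{colength}.
\end{proof}

Since the explicit bound involves only the height and the multiplicity, it also gives a global result.

\begin{Corollary}
Let $S$ be a Cohen-Macaulay algebra of finite type over a field. There is a number $m_0$ with the following property. If $I \subset S$ is a generically complete intersection ideal of positive height, $\pp \supseteq I$ is a prime and $m > m_0$, then $(S/I^m)_\pp$ is Cohen-Macaulay if and only if $I_\pp$ is a complete intersection.
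\end{Corollary}

\begin{proof}
By Theorem \ref{main} it suffices to bound the multiplicities of the rings $S_\pp$. Passing to a connected component, we may assume that $S$ is equidimensional. Then $S$ is a projective module over a Noether normalization $A$. The ideal $(\pp \cap A)S_\pp$ is a parameter ideal whose colength is at most the rank of $S$ over $A$. So this rank bounds the multiplicity of $S_\pp$.
\end{proof}

We conclude with two examples on the hypotheses of Theorem \ref{main}. The first one shows that $m_0$ must grow with the multiplicity of the ring.

\begin{Example}
Let $s \ge 2$ and $T = \mathbb Q[u,v]$. Let $R$ be the localization of the $s$-th Veronese subring of $T$ at its graded maximal ideal. This is a two-dimensional normal local ring of multiplicity $s$. The form $f = u^{s-1}-2v^{s-1}$ is irreducible, and $P = (fu,fv)$ is a prime of height one which is not principal. Before localization, $P^{(m)}$ is the sum of the spaces $f^mT_i$ with $i \ge 0$ and $i \equiv m \pmod s$, whereas $P^m$ is the sum of those with $i \ge m$. Hence $R/P^m$ is Cohen-Macaulay if and only if $m < s$.
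\end{Example}

The second example shows that for ideals which are not generically complete intersections, no fixed exponent decides whether all powers are Cohen-Macaulay.

\begin{Example}
Let $R = k[[x,y,t]]$, $a \ge 3$ and
$$I = \big(x^{a-1}(x+t),\ x^{a-2}(x+t)y,\ y^a\big).$$
The localizations of $I$ at its two minimal primes are $(x^{a-1},x^{a-2}y,y^a)$ and $(x+t,y^a)$, and the image of $I$ modulo $t$ is $(x^a,x^{a-1}y,y^a)$. For $m \le a-1$, Example \ref{plane} gives
$$e(t;R/I^m) = \binom{m+1}{2}(a^2-a+1)+\binom{m+1}{3} = \ell\big(R/(I^m,t)\big).$$
So $R/I^m$ is Cohen-Macaulay for these $m$. On the other hand, the two localizations have multiplicities $a^2-a-1$ and $a$, while the image of $I$ modulo $t$ has multiplicity $a^2$. Hence $e(t;R/I^m) < \ell(R/(I^m,t))$ for large $m$, and $R/I^m$ is then not Cohen-Macaulay.
\end{Example}

\end{document}
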